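\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\per}{\operatorname{per}}

\begin{document}

\title{Multiplying Schubert classes in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duan's formula expresses a Schubert structure constant $a_{u,v}^{w}$ of a flag
manifold $G/H$ as a sum with exponentially many terms in $k=l(w)$. We replace
this sum by a product of explicit matrices along the Dynkin diagram. The
matrices have size $k^{O(p)}$, where $p=O(\sqrt{k})$ is the thickness of $w$.
This computes $a_{u,v}^{w}$ in time $2^{O(\sqrt{k}\log k)}$, up to a polynomial
in the rank, uniformly for all compact connected Lie groups. Under the
Exponential Time Hypothesis we prove that the bound $k^{O(p)}$ is optimal, and
that time $2^{o(\sqrt{k})}$ is impossible.

\begin{description}
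\item 2020 Mathematics Subject Classification: 14N15 (14M15, 68Q17).
\item Key words and phrases: Schubert classes, Cartan numbers, transfer
matrices, graph polynomials
\end{description}
\end{abstract}

\section{Introduction}

Consider a flag manifold $G/H$, where $G$ is a compact connected Lie group and
$H$ is the centralizer of a one-parameter subgroup. Write $W$ for the Weyl
group of $G$, $l$ for its length function, and $\overline{W}$ for the set of
shortest representatives of the left cosets of the Weyl group of $H$. The
Schubert classes $P_{w}$, $w\in\overline{W}$, are a basis of the integral
cohomology of $G/H$ [BGG]. The ring structure is therefore recorded by the
integers $a_{u,v}^{w}$ in
\[
P_{u}\cdot P_{v}=\sum_{l(w)=l(u)+l(v)}a_{u,v}^{w}P_{w}.
\]
Duan [Du] found a single formula for all of these integers in terms of Cartan
numbers, and argued that a multiplicative rule should be judged first by how
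effectively it computes. We take up the quantitative form of this demand.

\medskip
\textbf{Problem.} \textsl{Find a formula for $a_{u,v}^{w}$, valid for every
$G/H$, whose cost of evaluation is as small as possible.}
\medskip

Put $k=l(w)$. Duan's formula runs over pairs of subwords of a reduced
decomposition of $w$. So do its extension by Willems [Wi] and its refinement by
Berenstein and Richmond [BR]. The number of terms can be exponential in $k$.
Recursions over the Weyl group, such as Billey's [Bi], take
$|W|^{O(1)}=2^{O(n\log n)}$ steps for a group of rank $n$. Even after the
simple roots not involved in $w$ are discarded, $n$ can be as large as $k$.

Faster methods are known for special families in type $A$. Gao and Zhu [GZ]
give a quadratic algorithm for Boolean permutations, those in which no simple
reflection is repeated. Pak and Slonim [PS] give a polynomial algorithm for
permutations of bounded range, and Samuel [Sa] proves further complexity bounds
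for classical and quantum products. In the other direction, computing
$a_{u,v}^{w}$ is $\#\mathrm{P}$-hard (see [HY$_{1}$], and the account of work
of Liu--Meng and Panova in [HY$_{2}$]). We know of no earlier general method
that is subexponential in $k$, even for $SU(n)$.

In this paper we reorganize Duan's formula so that it can be evaluated in
subexponential time. We also identify an invariant of $w$, its thickness, for
which the resulting bound is optimal up to a constant factor in the exponent.

\section{Main result}

Let $\Delta$ be the set of simple roots of $G$ relative to a maximal torus $T$,
and let $\sigma_{\beta}$ be the reflection in a root $\beta$. The Cartan
numbers $\gamma\circ\beta=2(\gamma,\beta)/(\beta,\beta)$ of two roots satisfy
$|\gamma\circ\beta|\leq3$.

\medskip
\textbf{2.1. Thickness.} Consider a reduced decomposition
\begin{equation}
w=\sigma_{\beta_{1}}\cdots\sigma_{\beta_{k}},\qquad\beta_{j}\in\Delta.
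\tag{2.1}
\end{equation}

\textbf{Definition 1.} The \textsl{thickness} of (2.1) is the largest number of
times that one simple root occurs among $\beta_{1},\dots,\beta_{k}$. The
\textsl{thickness} $p(w)$ of $w$ is the least thickness of a reduced
decomposition of $w$.

\medskip
\textbf{Example 1.} The elements of thickness at most $1$ are the Boolean
elements. The thickness of a Grassmannian permutation is the side of the
largest square inside its Young diagram.

\medskip
\textbf{2.2. Height vectors.} Attach to (2.1) the strictly upper triangular
matrix $A=(a_{i,j})$ with $a_{i,j}=-\beta_{j}\circ\beta_{i}$ for
$i<j$,\footnote{In the arXiv version of [Du] the two factors appear in the
opposite order, which amounts to exchanging roots and coroots. The order used
here is the one for the roots of $G$; compare Example 2.} and the affine
functions
\[
\lambda_{j}(x)=1+\sum_{i<j}a_{i,j}x_{i},\qquad1\leq j\leq k.
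\]

\textbf{Definition 2.} A vector $g\in\mathbb{Z}^{k}$ is a \textsl{height
vector} of (2.1) if $g_{j}\in\{0,\lambda_{j}(g)\}$ for every $j$.

\medskip
For $u\in W$, take a reduced decomposition of $u$ and its height vector with
$g_{j}=\lambda_{j}(g)$ for all $j$. Let $n_{\beta}(u)$ be the sum of the
$g_{j}$ over the places at which $\beta\in\Delta$ occurs. By Lemma 3.3 below it
depends only on $u$ and $\beta$.

\medskip
\textbf{2.3. The formula.} Partition $\Delta$ into \textsl{layers}
$\Delta_{1},\dots,\Delta_{m}$, each of one or two roots, so that every edge of
the Dynkin diagram joins consecutive layers. To do this, take the components
one after another, and group the nodes of each by their distance from the end
of a longest arm. Put $J_{r}=\{j\mid\beta_{j}\in\Delta_{r}\}$ and
$J_{0}=J_{m+1}=\emptyset$.

A \textsl{state} of the $r$-th layer assigns to each $j\in J_{r}$ three integers
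$e_{j},f_{j},g_{j}$ in $[-3k,3k]$. Let $\Sigma_{r}$ be the set of states. For
$j\in J_{r}$ the function $\lambda_{j}$ involves only variables indexed by
$J_{r-1}\cup J_{r}\cup J_{r+1}$. Hence the following conditions make sense for
a triple $(s,s',s'')\in\Sigma_{r-1}\times\Sigma_{r}\times\Sigma_{r+1}$.

\begin{enumerate}
\item[(i)] For each $j\in J_{r}$ one has $e_{j}\in\{0,\lambda_{j}(e)\}$,
$f_{j}\in\{0,\lambda_{j}(f)\}$ and $g_{j}\in\{0,\lambda_{j}(g)\}$.
\item[(ii)] For each $j\in J_{r}$ one has $e_{j},f_{j}\geq0$ and
$0<|\lambda_{j}(g)|\leq3k$.
\item[(iii)] For each $\beta\in\Delta_{r}$ one has
$\sum_{\beta_{j}=\beta}e_{j}=n_{\beta}(u)$ and
$\sum_{\beta_{j}=\beta}f_{j}=n_{\beta}(v)$.
\end{enumerate}

Let $\nu_{j}\in\{0,1,2\}$ count the non-zero numbers among $e_{j},f_{j}$. With
the convention $0^{0}=1$, put
\[
\phi_{r}(s,s',s'')=\prod_{j\in J_{r}}\frac{g_{j}^{\nu_{j}}}{2g_{j}-\lambda_{j}(g)}
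\]
if (i)--(iii) hold, and $\phi_{r}(s,s',s'')=0$ otherwise.

\medskip
\textbf{Definition 3.} The \textsl{transfer matrix} $M_{r}$ has rows indexed by
$\Sigma_{r-1}\times\Sigma_{r}$ and columns indexed by
$\Sigma_{r}\times\Sigma_{r+1}$. Its entry in row $(s,s')$ and column $(s',s'')$
is $\phi_{r}(s,s',s'')$. All other entries are zero.

\medskip
In statements on running time, the input consists of the Cartan matrix of $G$
and reduced decompositions of $u,v,w$, and we count bit operations.

\medskip
\textbf{Theorem 1.} \textsl{Let $u,v,w\in\overline{W}$ with
$l(u)+l(v)=l(w)=k\geq2$, and let $n$ be the rank of $G$.}

\textsl{(1) For every reduced decomposition of $w$,}
\[
a_{u,v}^{w}=\text{\textsl{the sum of the entries of }}M_{1}M_{2}\cdots M_{m}.
\]
\textsl{If the decomposition has thickness $p$, each $M_{r}$ has at most
$(6k+1)^{12p}$ rows and columns.}

\textsl{(2) One has $p(w)\leq11\sqrt{k}$, and $a_{u,v}^{w}$ can be computed in
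time}
\[
n^{O(1)}k^{O(p(w))}\leq n^{O(1)}2^{O(\sqrt{k}\log k)}.
\]
\textsl{All implied constants are absolute.}

\medskip
In particular, the structure constants with $w$ of bounded thickness are
computable in polynomial time, in all Lie types and all ranks.

\medskip
\textbf{Example 2.} Let $G=Sp(2)$ and $w=\sigma_{\beta_{1}}\sigma_{\beta_{2}}$
with $\beta_{2}$ long, so that $a_{1,2}=2$. Take $u=v=\sigma_{\beta_{2}}$. The
height vectors are $(0,0)$, $(1,0)$, $(0,1)$, $(1,3)$, and (iii) forces
$e=f=(0,1)$. The last two choices of $g$ contribute $-1$ and $3$, and the others
contribute $0$. Thus $a_{u,v}^{w}=2$, as it should be for the square of the
hyperplane class on a quadric threefold.

\medskip
\textbf{2.4. Optimality.} The \textsl{Exponential Time Hypothesis} (ETH) states
that, for some $c>0$, satisfiability of 3-CNF formulas in $N$ variables cannot
be decided in time $O(2^{cN})$; see [IPZ].

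\medskip
\textbf{Theorem 2.} \textsl{Assume ETH. There are constants $\varepsilon>0$ and
$p_{0}$ such that the following hold for the flag manifolds $SU(n)/T$.}

\textsl{(1) No algorithm computes $a_{u,v}^{w}$ in time $O(2^{\varepsilon n})$.
In particular, none does so in time $n^{O(1)}2^{\varepsilon\sqrt{k}}$.}

\textsl{(2) For each fixed $p\geq p_{0}$, no algorithm computes $a_{u,v}^{w}$
for all triples with $p(w)\leq p$ in time $O((n+k)^{\varepsilon p})$.}

\textsl{Both assertions remain true if $v$ is required to be a product of
commuting simple reflections.}

\medskip
The number $a_{u,v}^{w}$ depends only on the part of the Dynkin diagram involved
in $w$. So Theorem 2 applies to the symplectic and orthogonal series as well.

\medskip
\textbf{Remark 1.} In terms of thickness the two theorems match. In terms of $k$
alone they leave a factor $\log k$ in the exponent, which we have not been able
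to remove. Like Duan's formula, ours involves cancellation; see 7.3.

\medskip
\textbf{2.5. Arrangement of the paper.} Section 3 rewrites both ingredients of
Duan's formula, the subwords and the triangular operator, in terms of height
vectors. Section 4 constructs reduced decompositions of small thickness.
Section 5 recovers the coefficients of graph polynomials from structure
constants, in such a way that the cutwidth of the graph bounds the thickness of
$w$. The theorems are proved in Section 6. Section 7 records the origins of the
methods and their limits.

\section{The triangular operator and height vectors}

\textbf{3.1. Duan's formula.} The \textsl{triangular operator} $T_{A}$ is the
linear functional on homogeneous polynomials of degree $k$ in
$x_{1},\dots,x_{k}$ defined as follows. For $k=0$ it sends $1$ to $1$. For
$k\geq1$ let $A'$ be $A$ without its last row and column. If $h$ does not
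involve $x_{k}$, then
\[
T_{A}(hx_{k}^{r})=
\begin{cases}
0, & r=0,\\
T_{A'}\bigl(h\,(a_{1,k}x_{1}+\dots+a_{k-1,k}x_{k-1})^{r-1}\bigr), & r\geq1.
\end{cases}
\]
For $L=\{i_{1}<\dots<i_{r}\}\subseteq\{1,\dots,k\}$ write
$\sigma_{L}=\sigma_{\beta_{i_{1}}}\cdots\sigma_{\beta_{i_{r}}}$ and
$x_{L}=x_{i_{1}}\cdots x_{i_{r}}$. We quote the main theorem of [Du].

\medskip
\textbf{Lemma 3.1.} \textsl{If $u,v,w\in\overline{W}$ and $l(u)+l(v)=l(w)$,
then}
\[
a_{u,v}^{w}=T_{A}\Bigl[\Bigl(\sum_{|L|=l(u),\ \sigma_{L}=u}x_{L}\Bigr)
\Bigl(\sum_{|K|=l(v),\ \sigma_{K}=v}x_{K}\Bigr)\Bigr].
\]

\textbf{3.2. Subwords.} Let $\hgt$ be the linear function on the root lattice
that equals $1$ on $\Delta$. For a subset $L$ define the height vector $g^{L}$
recursively by $g_{j}^{L}=\lambda_{j}(g^{L})$ for $j\in L$ and $g_{j}^{L}=0$ for
$j\notin L$. Every height vector has this form.

\medskip
\textbf{Lemma 3.2.} \textsl{For every root $\gamma$,}
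\begin{equation}
\hgt(\sigma_{L}\gamma)=\hgt(\gamma)-\sum_{i}(\gamma\circ\beta_{i})\,g_{i}^{L}.
\tag{3.1}
\end{equation}
\textsl{Moreover $\lambda_{j}(g^{L})=\hgt(\sigma_{L\cap[1,j-1]}\beta_{j})$ and
$0<|\lambda_{j}(g^{L})|\leq3k$ for all $j$. Hence $L$ is the support of $g^{L}$,
and $L\mapsto g^{L}$ is a bijection onto the set of height vectors.}

\textbf{Proof.} Formula (3.1) is clear for $L=\emptyset$. Otherwise let
$j=\max L$ and $L'=L\setminus\{j\}$. Then
\[
\hgt(\sigma_{L}\gamma)=\hgt(\sigma_{L'}\gamma)-(\gamma\circ\beta_{j})\hgt(\sigma_{L'}\beta_{j}).
\]
By (3.1) for $L'$, the last height equals $\lambda_{j}(g^{L'})=g_{j}^{L}$. This
proves (3.1) by induction.

The formula for $\lambda_{j}(g^{L})$ is (3.1) for the set $L\cap[1,j-1]$ and the
root $\beta_{j}$. The height of a root is not zero, and a simple reflection
changes it by at most $3$. This gives the inequalities. $\square$

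\medskip
\textbf{Lemma 3.3.} \textsl{The numbers $n_{\beta}(u)$ are well defined. A subset
$L$ satisfies $\sigma_{L}=u$ and $|L|=l(u)$ if and only if $g^{L}$ has no
negative entry and $\sum_{\beta_{j}=\beta}g_{j}^{L}=n_{\beta}(u)$ for all
$\beta\in\Delta$.}

\textbf{Proof.} Applying (3.1) to a reduced decomposition of $u$ gives
\[
\hgt(u\gamma)=\hgt(\gamma)-\sum_{\beta\in\Delta}(\gamma\circ\beta)\,n_{\beta}(u).
\]
Since the Cartan matrix of $G$ is invertible, the function
$\gamma\mapsto\hgt(u\gamma)$ and the numbers $n_{\beta}(u)$ determine each other.
This function also determines $u$, because it tells which roots $u$ makes
negative. So the condition on the sums is equivalent to $\sigma_{L}=u$.

Recall that $l(y\sigma_{\beta})>l(y)$ if and only if $y\beta$ is positive. By
Lemma 3.2 the subword $L$ is therefore reduced if and only if $g_{j}^{L}>0$ for
all $j\in L$. $\square$

\medskip
\textbf{3.3. The operator as a finite sum.}

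\medskip
\textbf{Lemma 3.4.} \textsl{If $F$ is homogeneous of degree $k$, then}
\[
T_{A}(F)=\sum_{g}\frac{F(g)}{\prod_{j=1}^{k}(2g_{j}-\lambda_{j}(g))},
\]
\textsl{where $g$ runs over all height vectors.}

\textbf{Proof.} The factors in the denominator are $\pm\lambda_{j}(g)\neq0$.
Denote the right hand side by $S_{A}(F)$, for any polynomial $F$. We show by
induction on $k$ that, if $\deg F\leq k$, then $S_{A}(F)$ is the value of $T_{A}$
on the component of $F$ of degree $k$. The case $k=0$ is trivial.

Let $F=hx_{k}^{r}$, where $h$ does not involve $x_{k}$. Fix
$g_{1},\dots,g_{k-1}$ and sum over the two values $0$ and
$\lambda=\lambda_{k}(g)$ of $g_{k}$. This produces the factor
$(\lambda^{r}-0^{r})/\lambda$. Thus $S_{A}(F)=0$ if $r=0$, and
$S_{A}(F)=S_{A'}(h\lambda_{k}^{r-1})$ if $r\geq1$. The polynomial
$h\lambda_{k}^{r-1}$ has degree at most $k-1$. Its component of degree $k-1$ is
the component of $h$ of degree $k-r$, multiplied by
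$(\sum_{i<k}a_{i,k}x_{i})^{r-1}$. This is the recursion defining $T_{A}$.
$\square$

\section{Thin reduced decompositions}

\textbf{Lemma 4.1.} \textsl{Given $w\in W$ of length $k\geq1$, one can find in
polynomial time a reduced decomposition of $w$ whose thickness is at most
$11\sqrt{k}$ and at most $\max(4p(w),120)$.}

\textbf{Proof.} Reflections from different components of the Dynkin diagram
commute, so we may assume that the diagram is connected. In the exceptional
types $k\leq120$, and any reduced decomposition will do.

In the classical types number the simple reflections $s_{1},\dots,s_{n}$ along
the diagram. In types $B$ and $C$ let the double bond join $s_{1}$ and $s_{2}$.
In type $D$ let $s_{1}$ and $s_{2}$ both be joined to $s_{3}$. Let $W_{j}$ be
generated by $s_{1},\dots,s_{j}$. There is a unique factorization
$w=w_{1}w_{2}\cdots w_{n}$ in which $w_{j}\in W_{j}$ is the shortest element of
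$W_{j-1}w_{j}$, and the lengths add [BB, \S2.4]. It is found in polynomial time:
one obtains $w_{n}$ by removing left descents of $w$ that lie in $W_{n-1}$, and
then continues with $ww_{n}^{-1}$.

The possible factors are well known. The element $w_{j}$ is given by an initial
segment of one of the following reduced words.
\[
\begin{array}{ll}
\text{type }A: & s_{j}s_{j-1}\cdots s_{1};\\
\text{types }B,C: & s_{j}\cdots s_{2}s_{1}s_{2}\cdots s_{j};\\
\text{type }D,\ j\leq2: & s_{j};\\
\text{type }D,\ j\geq3: & s_{j}\cdots s_{3}s_{2}s_{1}s_{3}\cdots s_{j}\quad\text{or}\quad s_{j}\cdots s_{3}s_{1}.
\end{array}
\]
Take the reduced decomposition of $w$ obtained by concatenating these segments.

Fix $i$ and put $t=\max(i,3)$. Let $j_{1}<\dots<j_{q}$ be the indices $j\geq3$
for which $s_{i}$ occurs in $w_{j}$. It occurs at most twice in each of these
factors, and at most twice in $w_{1}w_{2}$. So it occurs at most $2q+2$ times in
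all. If $q=0$, both bounds hold for this letter.

Suppose $q\geq1$. The word of $w_{j_{r}}$ begins with
$s_{j_{r}}s_{j_{r}-1}\cdots s_{t}$, and $j_{r}\geq t+r-1$. Hence our
decomposition has the subword
\[
(s_{t})(s_{t+1}s_{t})\cdots(s_{t+q-1}\cdots s_{t}).
\]
This is a reduced word for the longest element $y$ of the symmetric group
generated by $s_{t},\dots,s_{t+q-1}$. Therefore $q(q+1)/2\leq k$, which gives
$2q+2\leq5\sqrt{k}$.

By the subword property of the Bruhat order, every reduced decomposition of $w$
contains a reduced word for $y$. Such a word has $q(q+1)/2$ letters of $q$
kinds. Therefore $p(w)\geq(q+1)/2$, that is, $2q+2\leq4p(w)$. $\square$

\section{Graph polynomials from structure constants}

In this section $G/H=SU(n)/T$ and $W=S_{n}$. We write $s_{a}=(a,a+1)$, and
$[x^{\alpha}]F$ for the coefficient of $x^{\alpha}$ in $F$. Monk's formula [Mo]
states that
\begin{equation}
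P_{s_{a}}\cdot P_{y}=\sum P_{y\cdot(b,c)}. \tag{5.1}
\end{equation}
The sum is over all $b\leq a<c$ such that $y(b)<y(c)$ and no position between
$b$ and $c$ holds a value between $y(b)$ and $y(c)$.

\medskip
\textbf{5.1. Systems of intervals.} Take sites $1,\dots,q$ with multiplicities
$t_{j}\geq0$. Take also finitely many non-empty intervals
$I_{e}\subseteq\{1,\dots,q\}$ with capacities $\mu_{e}\geq1$. Assume that
$\sum t_{j}=\sum\mu_{e}=D$. The \textsl{depth} of the system is the largest
number of intervals containing one site.

\medskip
\textbf{Lemma 5.1.} \textsl{One can construct, in time polynomial in $q+D$,
permutations $u,v,w\in S_{n}$ with $n\leq4D$ and}
\[
a_{u,v}^{w}=\Bigl[\prod_{e}h_{e}^{\mu_{e}}\Bigr]\ \prod_{j=1}^{q}
\Bigl(\sum_{e:\,j\in I_{e}}h_{e}\Bigr)^{t_{j}}.
\]
\textsl{Here $v$ is a product of commuting simple reflections, and $p(w)$ is at
most the depth of the system.}

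\textbf{Proof.} We lay out the positions $1,\dots,n$ in $q$ consecutive segments.
The $j$-th segment consists of the following, in this order:

\begin{enumerate}
\item[a)] one position for each interval beginning at $j$, its \textsl{head};
\item[b)] $2t_{j}$ positions called \textsl{fillers};
\item[c)] for each interval $I_{e}$ ending at $j$, a run of $\mu_{e}$
consecutive positions, its \textsl{tail}.
\end{enumerate}

Thus $n\leq4D$. The head and tail of an interval together form a \textsl{block},
and each filler is a block by itself. Order the blocks by their last positions.
Allot to them, in that order, consecutive ranges of values of the corresponding
sizes. Let $u$ map each block increasingly onto its range. Let $w$ also map each
block onto its range, with the largest value at the head and increasing values
along the tail. The inversions between different blocks are the same for $u$ and
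$w$, so $l(w)=l(u)+D$.

Group the fillers into adjacent pairs $(a_{i},a_{i}+1)$ with
$a_{1}<\dots<a_{D}$, and put $v=s_{a_{1}}\cdots s_{a_{D}}$. Induction with (5.1)
gives $P_{v}=P_{s_{a_{1}}}\cdots P_{s_{a_{D}}}$. Consequently $a_{u,v}^{w}$ is
the number of chains $u=y_{0},y_{1},\dots,y_{D}=w$ whose $i$-th step is one of
the transpositions in (5.1) for $a=a_{i}$.

Let $\rho(z)$ be the index of the range that contains the value $z$. A step of a
chain moves a larger value to the left. So it cannot increase
$\sum_{b}b\,\rho(y(b))$, and it decreases this sum if the two values lie in
different ranges. The sum is the same for $u$ and $w$. Hence every step takes
place inside one block.

Suppose that $a_{i}$ lies in the $j$-th segment. Then the $i$-th step exchanges
the head of some $I_{e}$ with a position in its tail, and $j\in I_{e}$. Assume
inductively that the values along this tail increase. The condition in (5.1)
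then says that the value at the head is exchanged with the next larger value.
After this exchange the tail still increases. So there is exactly one possible
step in the block of $e$ if that block has been used fewer than $\mu_{e}$ times,
and none otherwise.

The chains therefore correspond to the ways of assigning to each $a_{i}$ an
interval containing its site, so that $I_{e}$ is used exactly $\mu_{e}$ times.
Their number is the stated coefficient.

Finally, put $c_{a}=\#\{b>a\mid w(b)<w(a)\}$. The product of the words
$s_{a+c_{a}-1}\cdots s_{a+1}s_{a}$ for $a=1,\dots,n$ is a reduced decomposition
of $w$. Since the blocks are ordered by their last positions, $c_{a}=0$ unless
$a$ is a head. If $a$ is the head of $I_{e}$ and $z$ is the end of its tail, then
$a+c_{a}\leq z$. So $s_{i}$ can occur in the word of $a$ only if $a\leq i<z$,
and in that case $I_{e}$ contains the site of the position $i$. This bounds the
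thickness by the depth. $\square$

\medskip
\textbf{Example 3.} Take one site with $t_{1}=2$ and two intervals of capacity
$1$. Then $u=57123468$, $v=s_{3}s_{5}$, $w=68123457$, and
$a_{u,v}^{w}=[h_{1}h_{2}](h_{1}+h_{2})^{2}=2$.

\medskip
\textbf{5.2. From intervals to graphs.} A \textsl{weighted graph} $\Gamma$ has
vertices $1,\dots,m$ with weights $d_{i}\geq0$, and edges $e$ with endpoints
$a(e)<b(e)$ and weights $\mu_{e}\geq1$. We require
$\sum d_{i}=\sum\mu_{e}=D$. Put
\[
C(\Gamma)=\Bigl[\prod_{i}y_{i}^{d_{i}}\Bigr]\ \prod_{e}(y_{b(e)}-y_{a(e)})^{\mu_{e}}.
\]
The \textsl{cutwidth} of $\Gamma$, for the given order of the vertices, is
$\max_{i}\#\{e\mid a(e)\leq i<b(e)\}$. It takes no account of the weights.

\medskip
\textbf{Lemma 5.2.} \textsl{Let $\Gamma$ have cutwidth $c$. There is a polynomial
$F(\tau_{1},\dots,\tau_{m})$, of degree at most $d_{i}$ in $\tau_{i}$, with the
following properties.}

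\textsl{(1) For positive integers $\tau_{i}$ one has $F(\tau)=a_{u,v}^{w}$, for a
triple given by Lemma 5.1 with $n\leq4(D+\sum\tau_{i})$ and $p(w)\leq c+1$.}

\textsl{(2) $F(-1,\dots,-1)=C(\Gamma)\prod_{i}d_{i}!\big/\prod_{e}\mu_{e}!$.}

\textbf{Proof.} Use the sites $1^{-}<1^{+}<\dots<m^{-}<m^{+}$. Give $i^{-}$ the
multiplicity $d_{i}$ and $i^{+}$ the multiplicity $\tau_{i}$. For each edge $e$
take the interval from $a(e)^{+}$ to $b(e)^{-}$, with capacity $\mu_{e}$ and
variable $h_{e}$. For each vertex $i$ take the interval $\{i^{-},i^{+}\}$, with
capacity $\tau_{i}$ and variable $\eta_{i}$. The depth is at most $c+1$. Put
\[
X_{i}=\sum_{a(e)<i\leq b(e)}h_{e},\qquad Y_{i}=\sum_{a(e)\leq i<b(e)}h_{e}.
\]
The variable $\eta_{i}$ occurs only at the sites $i^{-}$ and $i^{+}$, and
\begin{equation}
[\eta_{i}^{\tau_{i}}]\,(X_{i}+\eta_{i})^{d_{i}}(Y_{i}+\eta_{i})^{\tau_{i}}
=\sum_{r=0}^{d_{i}}\binom{d_{i}}{r}\binom{\tau_{i}}{r}X_{i}^{d_{i}-r}Y_{i}^{r}.
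\tag{5.2}
\end{equation}
The right hand side is a polynomial in $\tau_{i}$ of degree at most $d_{i}$. Let
$F$ be the coefficient of $\prod h_{e}^{\mu_{e}}$ in the product of these $m$
polynomials. Then (1) follows from Lemma 5.1.

At $\tau_{i}=-1$ the right hand side of (5.2) equals $(X_{i}-Y_{i})^{d_{i}}$.
The edges passing over $i$ cancel in $X_{i}-Y_{i}$, so that
\[
\sum_{i}y_{i}(X_{i}-Y_{i})=\sum_{e}h_{e}(y_{b(e)}-y_{a(e)}).
\]
Exponentiate both sides and compare the coefficients of
$\prod y_{i}^{d_{i}}\prod h_{e}^{\mu_{e}}$. This gives
$F(-1,\dots,-1)/\prod d_{i}!=C(\Gamma)/\prod\mu_{e}!$. $\square$

\medskip
\textbf{5.3. Flows.} A \textsl{network} has linearly ordered vertices and arcs
$e$ pointing to the right, with integer capacities $\mu_{e}\geq1$. Some arcs are
called \textsl{rigid}, and their capacities are powers of $2$. The others are
\textsl{free}. Each vertex $i$ has an integer demand $\delta_{i}$. We require
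$\sum\delta_{i}=0$ and
\[
d_{i}:=\delta_{i}+\sum_{e\text{ leaving }i}\mu_{e}\geq0.
\]
A \textsl{flow} is a family of integers $0\leq x_{e}\leq\mu_{e}$ for which inflow
minus outflow equals $\delta_{i}$ at each vertex $i$. It is \textsl{admissible}
if $x_{e}\in\{0,\mu_{e}\}$ on every rigid arc. The \textsl{size} $S$ of the
network is the number of vertices plus the sum of the capacities.

\medskip
\textbf{Lemma 5.3.} \textsl{From a network of size $S$ one can construct, in time
polynomial in $S$, a weighted graph $\Gamma$ of the same cutwidth with
$m,D\leq3S^{2}$, such that an admissible flow exists if and only if $4^{S}$ does
not divide $C(\Gamma)$.}

\textbf{Proof.} Put $\ell_{e}=2$ for a free arc and $\ell_{e}=2S$ for a rigid
arc. Replace $e$ by a path of $\ell_{e}$ edges, and give all its edges and inner
vertices the weight $\mu_{e}$. Insert the inner vertices, in order, between the
left end of $e$ and the next original vertex. The original vertices receive the
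weights $d_{i}$. This does not change the cutwidth, and $m,D\leq3S^{2}$.

All the paths have even length, so $\Gamma$ is bipartite. Change the signs of
the variables on one side. Up to an overall sign, $C(\Gamma)$ becomes the
corresponding coefficient in a product of factors $(y+y')^{\mu_{e}}$. After
extracting the coefficients at its inner vertices, the path replacing an arc $e$
from $a$ to $b$ contributes
\[
\sum_{x=0}^{\mu_{e}}\binom{\mu_{e}}{x}^{\ell_{e}}y_{a}^{\mu_{e}-x}y_{b}^{x}.
\]
By the definition of the $d_{i}$ it follows that
\[
|C(\Gamma)|=\sum_{\text{flows }x}\ \prod_{e}\binom{\mu_{e}}{x_{e}}^{\ell_{e}}.
\]

If $\mu$ is a power of $2$ and $0<x<\mu$, then $\binom{\mu}{x}$ is even. So the
term of a flow that is not admissible is divisible by $4^{S}$. Let $Z$ be the sum
of the terms of the admissible flows. Then $|C(\Gamma)|\equiv Z\pmod{4^{S}}$ and
\[
0\leq Z\leq\prod_{e\text{ rigid}}2\cdot\prod_{e\text{ free}}4^{\mu_{e}}<4^{S}.
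\]
Finally, $Z>0$ exactly when an admissible flow exists. $\square$

\section{Proof of the Theorems}

\textbf{Proof of Theorem 1.} By Lemma 3.3, the subsets $L$ and $K$ in Lemma 3.1
are the supports of the non-negative height vectors $e$ and $f$ that satisfy
(iii) for all layers. The value of $x_{L}x_{K}$ at $g$ is
$\prod_{j}g_{j}^{\nu_{j}}$. Lemma 3.4 therefore gives
\begin{equation}
a_{u,v}^{w}=\sum_{e,f,g}\ \prod_{j=1}^{k}\frac{g_{j}^{\nu_{j}}}{2g_{j}-\lambda_{j}(g)},
\tag{6.1}
\end{equation}
where $e,f$ are as above and $g$ is any height vector. By the bounds in Lemma
3.2, these triples are exactly the sequences of states $(s_{1},\dots,s_{m})$ that
satisfy (i)--(iii) for every $r$. Writing $s_{0}$ and $s_{m+1}$ for the empty
states, we get
\[
a_{u,v}^{w}=\sum_{s_{1},\dots,s_{m}}\ \prod_{r=1}^{m}\phi_{r}(s_{r-1},s_{r},s_{r+1}).
\]
This is the sum of the entries of $M_{1}\cdots M_{m}$. Since $|J_{r}|\leq2p$, we
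have $|\Sigma_{r}|\leq(6k+1)^{6p}$. This proves (1).

For (2), use the decomposition from Lemma 4.1. Its thickness is $O(p(w))$ and at
most $11\sqrt{k}$. Multiply the row vector $(1,\dots,1)$ successively by the
integer matrices $((3k)!)^{|J_{r}|}M_{r}$, add the entries, and divide by
$((3k)!)^{k}$. This takes $n\,k^{O(p(w))}$ arithmetic operations. Every partial
sum is at most $(6k+1)^{3k}(9k^{2}(3k)!)^{k}$ in absolute value, and so has
$k^{O(1)}$ digits. $\square$

\bigskip
The proof of Theorem 2 uses two known consequences of ETH. There is a constant
$c_{0}>0$ such that

\begin{enumerate}
\item[(A)] satisfiability of 3-CNF formulas with $N$ clauses cannot be decided in
time $O(2^{c_{0}N})$ (by the sparsification lemma of [IPZ]);
\item[(B)] the permanent of a square matrix with entries $0,\pm1$, of which $N$
are non-zero, cannot be computed in time $O(2^{c_{0}N})$ [DHMTW, Theorem 1.3].
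\end{enumerate}

\textbf{Proof of Theorem 2 (1).} Let $R=(R_{i,j})$ be a matrix as in (B). We may
assume that it has no zero row or column. If the $j$-th column has $q_{j}$
non-zero entries, then
\[
\per R=\Bigl[\prod_{i}y_{i}\prod_{j}z_{j}^{q_{j}-1}\Bigr]\prod_{R_{i,j}\neq0}(z_{j}+R_{i,j}y_{i}).
\]
Rewrite each factor with $R_{i,j}=1$ by the identity $z+y=[\xi](z-\xi)(\xi-y)$,
with a new variable $\xi$ each time. We obtain $\per R=\pm C(\Gamma)$, with a
known sign, for a weighted graph with $D\leq2N$ and $m\leq3N$.

Fix an integer $B\geq3$. Call $d_{i}+1$ the \textsl{mass} of the vertex $i$. The
total mass is at most $5N$. Let each vertex of mass at least $B$ form a group by
itself. Collect the other vertices greedily into groups with mass in $[B,2B)$,
leaving at most one lighter group.

In the polynomial $F$ of Lemma 5.2, set all the variables of a group equal. The
degree in the variable of a group of mass $\theta$ is less than $\theta$. Hence
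Lagrange interpolation recovers $F(-1,\dots,-1)$ from the values of $F$ on the
grid in which that variable runs over $1,\dots,\theta$. Since $\theta^{1/\theta}$
decreases for $\theta\geq3$, the grid has at most $B\cdot B^{5N/B}$ points. At
each of them $\sum\tau_{i}\leq5N+6BN$. So the value of $F$ there is a structure
constant with
\[
n\leq4(7N+6BN)\leq34BN.
\]

An algorithm with running time $O(2^{\varepsilon n})$ would thus compute $\per R$
in time
\[
N^{O(1)}\,2^{\,(5(\log_{2}B)/B+34B\varepsilon)N}.
\]
Choose $B$ large and then $\varepsilon$ small. This contradicts (B). The second
assertion follows because $k\leq n^{2}/2$. $\square$

\bigskip
\textbf{Proof of Theorem 2 (2).} Fix $p\geq8$ and put $r=p-4$. Take a 3-CNF
formula with $N$ clauses, and hence at most $3N$ variables.

\textsl{Step 1: equations.} Introduce an unknown in $\{0,1\}$ for each literal,
and two further unknowns for each clause. Require complementary literals to have
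sum $1$. For each clause, require its literals and its two further unknowns to
have sum $3$. This system is solvable if and only if the formula is satisfiable.
It has $N'\leq8N$ unknowns and at most $4N$ equations, whose left hand sides lie
between $0$ and $5$.

Divide the equations into $r$ groups of at most $\lceil4N/r\rceil$. Add up those
of each group with the coefficients $1,8,8^{2},\dots$. No carries occur, so the
result is an equivalent system
\begin{equation}
z_{1}\alpha_{1}+\dots+z_{N'}\alpha_{N'}=b,\qquad z_{i}\in\{0,1\},
\tag{6.2}
\end{equation}
with $\alpha_{i},b\in\mathbb{Z}_{\geq0}^{r}$. Write $|\alpha|$ for the sum of the
coordinates of $\alpha$. Let $E$ be the least power of $2$ that is at least $|b|$
and at least every $|\alpha_{i}|$. Put $Q=N'E$. Then $Q=O(rN2^{12N/r})$.

\textsl{Step 2: a network.} Imagine $r$ \textsl{registers}, initially empty, a
\textsl{bank} that initially holds $Q$ tokens, and a \textsl{buffer} for each
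$i\leq N'$. For $i=1,\dots,N'$ in turn, list the following optional moves.

\begin{enumerate}
\item[a)] Move $E$ tokens from the bank to the $i$-th buffer.
\item[b)] For each $j\leq r$ and each power of $2$ in the binary expansion of
the $j$-th coordinate of $\alpha_{i}$, move that many tokens from the buffer to
the $j$-th register.
\item[c)] For each power of $2$ in the binary expansion of $E-|\alpha_{i}|$,
move that many tokens from the buffer to the bank.
\end{enumerate}

Represent each move by two consecutive vertices, the first belonging to its
source and the second to its target. Join them by a rigid arc whose capacity is
the number of tokens moved. Give the bank and each register an initial vertex at
the far left and a final vertex at the far right. Join successive vertices that
belong to the same register, bank or buffer by free arcs of capacity $Q$.

The demand is $-Q$ at the initial vertex of the bank, $Q-|b|$ at its final
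vertex, $b_{j}$ at the final vertex of the $j$-th register, and $0$ elsewhere. A
cut between consecutive vertices meets at most $r+2$ free arcs and one rigid arc.
So the cutwidth is at most $r+3$.

One rigid arc of capacity $E$ enters the $i$-th buffer, and the capacities of the
rigid arcs leaving it add up to $E$. In an admissible flow these arcs are
therefore all empty or all full. Put $z_{i}=0$ or $1$ accordingly. Conservation
along the registers gives (6.2). Conversely, a solution of (6.2) gives an
admissible flow, since the bank always has enough tokens and no content exceeds
$Q$.

\textsl{Step 3: the cost.} Apply Lemma 5.3, and then Lemma 5.2 with all the
$\tau_{i}$ equal. The resulting polynomial in one variable has degree at most
$D$, so its values at $1,\dots,D+1$ determine $C(\Gamma)$. These values are
structure constants with $p(w)\leq r+4=p$, and together they decide whether the
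formula is satisfiable.

For fixed $p$ the network has $O(N^{2})$ arcs, so $S=O(N^{2}Q)$. Hence there is
an absolute constant $\kappa$ such that the number of structure constants, the
value of $n+k$ for each, and the time for all remaining work are
$O((NQ)^{\kappa})$. An algorithm with running time $O((n+k)^{\varepsilon p})$
would thus decide satisfiability in time
\[
O\bigl((NQ)^{\kappa(1+\varepsilon p)}\bigr)\leq N^{O(1)}\,2^{\,24\kappa(1/p+\varepsilon)N}.
\]
Here we used $r\geq p/2$, and the implied constants may depend on $p$. This
contradicts (A) for all $p\geq p_{0}$, once $p_{0}$ and $\varepsilon$ satisfy
$24\kappa(1/p_{0}+\varepsilon)<c_{0}$.

In both parts of the proof the triples come from Lemma 5.1, so $v$ is a product
of commuting simple reflections. $\square$

\section{Historical remarks}

\textbf{7.1. The upper bound.} Lemma 3.4 is the fixed point formula on a
Bott--Samelson variety, for a circle on which all simple roots have the same
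weight. Localization was applied to Duan's problem by Willems [Wi], and the
values of Schubert classes at fixed points are sums over subwords by Billey's
formula [Bi]. The recursion for height vectors is the numbers game of Coxeter
group theory [BB, \S4.3]. Thus (6.1) is a form of known identities. The saving
comes from two further facts: every condition in (6.1) is local on the Dynkin
diagram, and $w$ has a decomposition that visits each node only $O(\sqrt{k})$
times.

The shape of the finite Dynkin diagrams is essential. Lemma 3.1 also holds for
Kac--Moody groups ([Wi], [BR]). Given an $N\times N$ matrix $R$ of non-negative
integers, take the bipartite diagram on $\beta_{1},\dots,\beta_{2N}$ with
$\beta_{N+j}\circ\beta_{i}=\beta_{i}\circ\beta_{N+j}=-R_{i,j}$. For
$w=\sigma_{\beta_{1}}\cdots\sigma_{\beta_{2N}}$ and
$u=v=\sigma_{\beta_{N+1}}\cdots\sigma_{\beta_{2N}}$ one finds
\[
a_{u,v}^{w}=T_{A}(x_{N+1}^{2}\cdots x_{2N}^{2})=\per R.
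\]
In that generality, thickness $1$ is already as hard as the permanent.

\medskip
\textbf{7.2. The lower bounds.} Lemma 5.1 is in the spirit of the restrictions
to products of flag manifolds studied by Bergeron and Sottile [BS]. The link
between coefficients of graph polynomials and orientations is that of Alon and
Tarsi [AT]. The grouping of variables in the proof of Theorem 2 (1) is
Curticapean's block interpolation [Cu]. Flows whose arcs must be empty or full
were used for hardness on narrow graphs by Bodlaender, Cornelissen and van der
Wegen [BCW], and packing equations into the digits of a few integers is a
standard device. Identity (5.2) connects these tools to Schubert calculus while
keeping both the rank and the thickness under control.

\medskip
\textbf{7.3. Positivity.} In type $A$ there are now several rules without
cancellation in the final sum. Spink and Tewari [ST] obtain a sum of squares from
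Kostant's harmonic forms, Lam [La] counts certain words, and Hodges and Yin
[HY$_{2}$] prove that the structure constants lie in $\#\mathrm{P}$. The present
paper does not extend these results to other types. Theorem 2 does apply to every
rule, positive or not: under ETH, no rule for $SU(n)/T$ can be summed in time
$n^{O(1)}2^{o(\sqrt{k})}$ or $(n+k)^{o(p(w))}$.

\begin{center}
\textbf{References}
\end{center}

[AT] N. Alon and M. Tarsi, Colorings and orientations of graphs, Combinatorica
12 (1992), 125--134.

[BB] A. Bj\"orner and F. Brenti, Combinatorics of Coxeter groups, Graduate Texts
in Math. 231, Springer, 2005.

[BCW] H. L. Bodlaender, G. Cornelissen and M. van der Wegen, Problems hard for
treewidth but easy for stable gonality, in Graph-Theoretic Concepts in Computer
Science (WG 2022), Springer, 2022.

[BGG] I. N. Bernstein, I. M. Gel'fand and S. I. Gel'fand, Schubert cells and
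cohomology of the spaces $G/P$, Russian Math. Surveys 28 (1973), 1--26.

[Bi] S. Billey, Kostant polynomials and the cohomology ring for $G/B$, Duke Math.
J. 96 (1999), 205--224.

[BR] A. Berenstein and E. Richmond, Littlewood--Richardson coefficients for
reflection groups, arXiv:1012.1714.

[BS] N. Bergeron and F. Sottile, Schubert polynomials, the Bruhat order, and the
geometry of flag manifolds, Duke Math. J. 95 (1998), 373--423.

[Cu] R. Curticapean, Block interpolation: a framework for tight exponential-time
counting complexity, Inform. and Comput. 261 (2018), 265--280.

[DHMTW] H. Dell, T. Husfeldt, D. Marx, N. Taslaman and M. Wahl\'en, Exponential
time complexity of the permanent and the Tutte polynomial, ACM Trans. Algorithms
10 (2014), Article 21.

[Du] H. Duan, Multiplicative rule of Schubert classes, Invent. Math. 159 (2005),
407--436; arXiv:math/0306227.

[GZ] Y. Gao and H. Zhu, Boolean Schubert structure coefficients,
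arXiv:2405.05527.

[HY$_{1}$] R. Hodges and H. Yin, A Schubert sandwich: $\#\mathrm{P}$-hardness and
conditional completeness, arXiv:2612.11453.

[HY$_{2}$] R. Hodges and H. Yin, The weight of three flags, arXiv:2612.45309.

[IPZ] R. Impagliazzo, R. Paturi and F. Zane, Which problems have strongly
exponential complexity?, J. Comput. System Sci. 63 (2001), 512--530.

[La] T. Lam, A combinatorial rule for Schubert multiplication, arXiv:2612.22673.

[Mo] D. Monk, The geometry of flag manifolds, Proc. London Math. Soc. (3) 9
(1959), 253--286.

[PS] I. Pak and Z. Slonim, Stretched Schubert coefficients are eventually
quasi-polynomial, arXiv:2604.27107.

[Sa] M. J. Samuel, Complexity bounds for classical and quantum Schubert
multiplication, arXiv:2611.14743.

[ST] H. Spink and V. Tewari, A nonnegative formula for Schubert structure
constants, arXiv:2612.18835.

[Wi] M. Willems, Cohomologie \'equivariante des tours de Bott et calcul de
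Schubert \'equivariant, J. Inst. Math. Jussieu 5 (2006), 125--159.

\end{document}
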